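# Lifetime of Self-Trapping in a Phonon Josephson Junction beyond the Rotating Wave Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two coupled Duffing resonators form a phonon Josephson junction, in which a sufficiently large nonlinearity traps the phonons in one resonator. In the rotating wave approximation (RWA) the lifetime of the trapped state grows without bound with the nonlinearity. We determine this lifetime for the full quantum Hamiltonian, with neither the RWA nor a mean-field approximation. For weak anharmonicity we prove that the tunneling rate is the RWA rate multiplied by an explicit polynomial. The error bound is uniform in the coupling, from the self-trapping threshold down to zero coupling. The correction can be exponentially large in the phonon number $N$ even when all the usual small parameters of the RWA tend to zero. For $N\ge3$ the lifetime has a maximum, at a nonlinearity proportional to the square root of the coupling.

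## I. Introduction

Nanomechanical resonators can be operated at the level of single phonons, and their nonlinearity can be engineered [1]. Barzanjeh and Vitali [2] showed that two coupled Duffing resonators provide a mechanical version of the bosonic Josephson junction [3]. Using the RWA and a mean-field approximation, they found that above a critical nonlinearity the phonons remain in one resonator.

The RWA reduces the junction to the Bose–Hubbard dimer, in which quantum tunneling gives self-trapping a finite lifetime. The tunneling splitting of the dimer is known from perturbation theory [4,5] and from semiclassical quantization [6]. Its finite-$N$ dynamics was recently analyzed in Ref. [7]. Less is known without number conservation. Splittings of coupled anharmonic oscillators have been computed numerically [8]. In molecular local-mode theory they have been treated by formal high-order perturbation theory, and it is familiar there that several coupling paths can contribute [9,10]. Non-RWA terms are also known to enhance tunneling exponentially in a single driven oscillator [11]. We know of no controlled formula for the lifetime in the original model of Ref. [2].

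Here we prove such a formula. The terms dropped in the RWA allow three, five or more phonons to cross the junction in one step. We sum these processes and bound all the others. The result shows that a larger nonlinearity strengthens the phonon blockade only up to a point, and weakens it afterwards.

Section II defines the model. Section III gives the effective Hamiltonian, the tunneling splitting and the dynamics. The optimal nonlinearity is found in Sec. IV, and Sec. V concludes. The main proofs are in the Appendices.

## II. System

We take the Hamiltonian of Ref. [2] for identical resonators of mass $m_0$, frequency $\omega_0$, quartic constant $\lambda_0$ and coupling $G_0$. In units $\hbar=m_0=\omega_0=1$,

$$
H=H_0+V,\qquad H_0=h_1+h_2,\qquad h=\frac{p^2+x^2}{2}+\frac{\lambda}{4}x^4,\qquad V=2Jx_1x_2, \tag{1}
$$

where $\lambda=\hbar\lambda_0/m_0^2\omega_0^3>0$ and $J=G_0/2m_0\omega_0^2$. We have reversed the sign of the coupling by $x_2\to-x_2$. The RWA replaces $H$, in the rotating frame, by

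$$
H_{\rm BH}=\frac U2\sum_{i=1,2}\hat n_i(\hat n_i+1)+J(b_1^\dagger b_2+b_2^\dagger b_1),\qquad U=\frac{3\lambda}{4}. \tag{2}
$$

For $N$ phonons, the mean-field equations have two self-trapped stationary states when $g=NU/2J>1$. They are the maxima of the energy [2].

Except in the Proposition of Sec. III D, we assume

$$
UN^4\le c_0,\qquad 0<J\le UN, \tag{3}
$$

where $c_0$ is a sufficiently small absolute constant. The second condition reads $g\ge1/2$, so it includes the threshold and the whole self-trapping range. Constants denoted by $C$, $O(\cdot)$ or $\lesssim$ are absolute unless stated otherwise.

We work in the sector of total parity $(-1)^N$. There $H$ has exactly $N+1$ eigenvalues in $I=[N+\frac12,N+\frac32]$ (Appendix B). For $0\le m<N/2$, let $\Delta_{N,m}$ be the difference between the $(m+1)$th highest exchange-symmetric and antisymmetric eigenvalues in $I$.

The top doublet, with splitting $\Delta_N=\Delta_{N,0}$, is the quantum counterpart of the two self-trapped states. An equal superposition of its members turns into its mirror image after the time $\pi/\Delta_N$, which we call the lifetime. We write $\Delta_N^{\rm BH}$ for the corresponding splitting of Eq. (2).

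## III. Phonon Josephson junction beyond the RWA

### A. Effective Hamiltonian

Let $E_n$ and $|n\rangle$ be the exact levels and eigenstates of $h$. Put $x_{nk}=\langle n|x|k\rangle$, with signs chosen so that $x_{n,n+1}>0$, and let $c=U/12$.

**Lemma.** *For $0\le n<k\le N$ with $\ell=k-n$ odd,*

$$
E_{n+1}-E_n=1+U(n+1)+O(U^2N^2), \tag{4}
$$

$$
x_{nk}=\frac{c^{(\ell-1)/2}}{\sqrt2}\sqrt{\frac{k!}{n!}}\;[1+O(\ell UN)]. \tag{5}
$$

The leading term of Eq. (5) is the known tree amplitude for multiparticle production [12,13]. What we need is the uniform error bound, which is proved in Appendix A.

Let $P$ project on the shell of states $|N-n,n\rangle$, $0\le n\le N$, and let $Q=1-P$. Eliminating $Q$ gives the exact effective Hamiltonian

$$
\hat H(E)=PH_0P+PVP+Y(E),\qquad Y(E)=PVQ\,(E-QHQ)^{-1}QVP. \tag{6}
$$

By Eq. (5), the leading part of $PVP$ is

$$
J\sum_{j\ge0}c^{2j}\left[(b_2^\dagger b_1)^{2j+1}+{\rm h.c.}\right], \tag{7}
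$$

where the ladder operators now act on the exact levels. The RWA keeps only $j=0$. A three-phonon step has amplitude of order $JU^2$, whereas three single steps have amplitude of order $J^3/U^2$. The relevant parameter is therefore

$$
\sigma=12J/U^2 .
$$

### B. Tunneling splitting

For an integer $D\ge1$, put $a_i=i(D-i)$ and define

$$
R_D(\sigma)=\sum_{\mathcal M}\ \prod_{\{i,i+1\}\in\mathcal M}\frac{a_ia_{i+1}}{\sigma^2}. \tag{8}
$$

The sum runs over all sets $\mathcal M$ of disjoint neighboring pairs in $\{1,\dots,D-1\}$, including the empty set. For example,

$$
R_1=R_2=1,\quad R_3=1+\frac4{\sigma^2},\quad R_4=1+\frac{24}{\sigma^2},\quad R_5=1+\frac{84}{\sigma^2}+\frac{576}{\sigma^4}.
$$

**Theorem 1.** *Under conditions (3),*

$$
\Delta_N=\Delta_N^{\rm BH}\,R_N(\sigma)\,[1+O(UN^4)]. \tag{9}
$$

The error is relative, however small the splitting is, and it does not depend on $J$. The proof is in Appendix D.

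### C. Dynamics of trapped Fock states

Deep in the trapped regime we can treat every doublet. Put $D=N-2m$ and $\zeta=JN/UD$. Lowest-order perturbation theory for the dimer gives [4,5]

$$
\Delta^0_{N,m}=\frac{2\,(N-m)!}{m!\,[(D-1)!]^2}\,\frac{J^D}{U^{D-1}}. \tag{10}
$$

**Theorem 2.** *If $UN^4\le c_0$ and $D\zeta^2\le c_0$, then*

$$
\Delta_{N,m}=\Delta^0_{N,m}\,R_D(\sigma)\,[1+O(UN^3+D\zeta^2)]. \tag{11}
$$

*Moreover, uniformly for all times $t$,*

$$
\left|\langle m,N-m|e^{-iHt}|N-m,m\rangle\right|^2=\sin^2(\Delta_{N,m}t/2)+O(\zeta). \tag{12}
$$

The proof is in Appendix C.

### D. Effects of the counter-rotating terms

Since $R_N\ge1$, the counter-rotating terms can only speed up tunneling, within the error in Eq. (9). Let $N\to\infty$ with $UN^4\to0$ and $\tau=12J/(UN)^2$ fixed. Theorem 1 and Appendix E give

$$
\frac{\Delta_N}{\Delta_N^{\rm BH}}=e^{N\chi(\tau)}[1+o(1)],\qquad
\chi(\tau)=\int_0^1\ln\frac{1+\sqrt{1+4y^2(1-y)^2/\tau^2}}{2}\,dy>0. \tag{13}
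$$

In this limit even the total nonlinear energy $UN^2$ and the total coupling energy $JN$ are vanishing fractions of one phonon. Nevertheless, the RWA overestimates the lifetime by an exponentially large factor.

For odd $N$, the law $\Delta\propto J^D$ also fails at large nonlinearity.

**Proposition.** *Let $N$ be odd and $m<N/2$. For all $\lambda>0$ outside a discrete set, $\Delta_{N,m}=4Jx_{m,N-m}^2+O_{\lambda,N}(J^2)$ as $J\to0$, and $x_{m,N-m}\neq0$.* Here $\Delta_{N,m}$ is the splitting of the level $E_m+E_{N-m}$.

*Proof.* The $E_n$ are analytic in $\lambda>0$. First-order perturbation theory at $\lambda=0$ shows that no other level of $H_0$ coincides identically with $E_m+E_{N-m}$. Locally in $\lambda$, only finitely many levels can coincide with it. Hence it is exactly doubly degenerate outside a discrete set, and degenerate perturbation theory gives the formula.

If $x_{m,N-m}=0$, the recursion (A2) below makes every moment of the product of the two wave functions vanish. This product has Gaussian decay, so it would vanish identically, which is impossible. ∎

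## IV. Optimal nonlinearity

According to Eq. (10), the RWA lifetime increases as $U^{N-1}$. To see what happens in the full model, write the main term of Eq. (11) for $m=0$ as

$$
\Delta_{N,0}^0R_N=J^{(N+1)/2}F_N(\sigma),\qquad
F_N(\sigma)=\frac{2N}{(N-1)!}\left(\frac{\sigma}{12}\right)^{(N-1)/2}R_N(\sigma). \tag{14}
$$

For $N\ge3$, $F_N$ is a positive combination of powers of $\sigma$, with exponents of both signs. It is therefore strictly convex in $\ln\sigma$, diverges at both ends, and has a unique minimizer $\sigma_N$.

**Corollary.** *Fix $N\ge3$. As $J\to0$,*

$$
\min_{J/N\le U\le c_0/N^4}\Delta_N=F_N(\sigma_N)\,J^{(N+1)/2}[1+o(1)], \tag{15}
$$

*and every minimizer satisfies $U=\sqrt{12J/\sigma_N}\,[1+o(1)]$.*

*Proof.* Take $c_0$ so small that the error factors in both theorems lie in $[\frac12,2]$. For $U\le J\sqrt{N/c_0}$, the ratio $U/J$ lies in a compact set on which $\Delta_N^{\rm BH}/J$ is positive and continuous. Theorem 1 then bounds $\Delta_N$ below by an $N$-dependent multiple of $J$, so the minimum is not in this range.

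For larger $U$, Theorem 2 applies, and the divergence of $F_N$ confines the minimizers to a compact range of $\sigma$. On that range $U\asymp\sqrt J$, so the error in Eq. (11) tends to zero. ∎

For three phonons, with $J$, $U$ and $\Delta_3$ expressed as frequencies, the main term is

$$
\Delta_3\simeq\frac{3J^3}{U^2}+\frac{JU^2}{12\,\omega_0^2}. \tag{16}
$$

The longest lifetime is $\pi\omega_0/J^2$, and it is reached at $U=\sqrt{6J\omega_0}$.

For any odd $N\ge3$, the arithmetic–geometric mean inequality applied to the two extreme terms of $R_N$ gives $F_N\ge4N\,12^{-(N-1)/2}$. Up to the error factor in Eq. (11), the lifetime is then at most

$$
\frac{\pi}{4NJ}\left(\frac{12\,\omega_0}{J}\right)^{(N-1)/2}
$$

for every nonlinearity covered by Theorem 2.

## V. Summary and conclusions

We have obtained the lifetime of self-trapping in the phonon Josephson junction directly from the Duffing Hamiltonian. The splitting differs from that of the Bose–Hubbard dimer by the explicit factor $R_N$, uniformly from the self-trapping threshold to vanishing coupling. This factor can be exponentially large, and it produces an optimal nonlinearity $U\asymp\sqrt{J\omega_0}$ that the RWA misses.

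The condition $UN^4\le c_0$ is sufficient. We do not claim that the power of $N$ is optimal, and we have not evaluated $c_0$. The resonators were taken to be identical and isolated. Observing the oscillation (12) would require detuning and decoherence rates smaller than the splitting.

## Appendix A: Matrix elements of one resonator

Set $L=2N$ and merge all levels above $L$ into one block, labeled $L+1$. Let $\Pi_\alpha$, $0\le\alpha\le L+1$, be the projectors on the levels and on this block. Let $\Lambda=1$ on the levels up to $L$, and $\Lambda=(h/N)^{1/2}$ on the last block. Define

$$
X_{\alpha\alpha'}=\|\Pi_\alpha\Lambda^{1/2}x\Lambda^{1/2}\Pi_{\alpha'}\|,
$$

except that $X_{L+1,L+1}$ is defined with $\Lambda^{-1/2}$. Since $|x|\le(2h)^{1/2}$, we have $X_{L+1,L+1}\le\sqrt{2N}$.

Put $\varepsilon=B\lambda N$, where $B\geq1$ is an absolute constant fixed in Step 1. For $\alpha<\alpha'$ define

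$$
M_{\alpha\alpha'}=(2c)^{-1/2}\prod_{i=\alpha+1}^{\alpha'}w_i,\qquad
w_i=\begin{cases}\sqrt{ci},&i\le N,\\ \sqrt\varepsilon,&i>N.\end{cases}
$$

Extend $M$ symmetrically, and set $M_{L+1,L+1}=(\varepsilon/2c)^{1/2}$. For $k\le N$, $M_{nk}$ is the leading term of Eq. (5). Besides the Lemma, we prove

$$
X_{\alpha\alpha'}\le2M_{\alpha\alpha'} \tag{A1}
$$

for all nonzero entries. Below, $\ell=k-n=2j+1$ and $\delta=E_k-E_n$.

**Step 1: a priori bounds.** The min–max principle gives $n+\frac12\le E_n\le n+\frac12+C\lambda(n+1)^2$. Hence $\delta\ge\ell-\frac12$ whenever $n\le L$. Evaluating $[h,[h,x^s]]$ gives, for $A_s=\langle n|x^s|k\rangle$,

$$
\tfrac\lambda2s(s+1)A_{s+2}=(\delta^2-s^2)A_s+s(s-1)(E_n+E_k)A_{s-2}+\tfrac14s(s-1)(s-2)(s-3)A_{s-4}. \tag{A2}
$$

The use of this recursion for upper bounds is due to Bachas [14].

For $k=n$ and even $s$, it gives $A_s\le2E_nA_{s-2}+\frac14s^2A_{s-4}$. By induction, $\|x^s|n\rangle\|\le(2E_n+s)^{s/2}$ for all $s$.

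Now let $k>n$, and let $s=2q+1\le\ell$. At the odd indices $r\le s-2$, all coefficients in (A2) are nonnegative, so $A_1,A_3,\dots,A_s$ have the same sign. Also $\delta^2-r^2\ge\frac34(\delta/s)^2(s^2-r^2)$, and $\prod_r r(r+1)/(s^2-r^2)=4^{-q}$. Therefore

$$
|x_{nk}|\le(\lambda/6)^q(s/\delta)^{2q}\,|\langle n|x^s|k\rangle|. \tag{A3}
$$

Taking $s=\ell$ and using $k!/n!\ge(k/e)^\ell$, we get $|x_{nk}|\le C^\ell M_{nk}$ for $k\le L$.

For the last block, take the least odd $s$ with $n+s>L$, and sum the squares of (A3) over $k>L$. If $q\ge1$, the weight $\Lambda$ is absorbed by $(s/\delta)^{4q}$, because $E_k\lesssim N\delta/s$. If $q=0$, use $\langle n|xhx|n\rangle=E_n\langle n|x^2|n\rangle+\frac12$. In both cases

$$
X_{n,L+1}\le(2c)^{-1/2}(C\lambda N)^{(L+1-n)/2}.
$$

At least half of the factors in $M_{n,L+1}$ equal $\sqrt\varepsilon$, and the others have geometric mean at least $\sqrt{cN/e}$. We can thus fix $B$ so that $X_{n,L+1}\le M_{n,L+1}$.

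**Step 2: one-phonon elements.** Let $\omega_n=E_{n+1}-E_n$, with $n<L$. Summing the Thomas–Reiche–Kuhn rule over the levels $i\le n$ gives

$$
\sum_{i\le n<k}(E_k-E_i)x_{ik}^2=\frac{n+1}{2}.
$$

By (A3) with $s=3$, the terms with $k-i\ge3$ contribute $O(\lambda^2(n+1)^3)$. Hence $\omega_nx_{n,n+1}^2=\frac12(n+1)[1+O(U^2N^2)]$. The case $s=1$ of (A2) is

$$
(\delta^2-1)x_{nk}=\lambda\,(x^3)_{nk}. \tag{A4}
$$

It now gives $\omega_n=1+O(UN)$, and so $x_{n,n+1}=\sqrt{(n+1)/2}\,[1+O(UN)]$.

**Step 3: upper bound.** Let $\kappa\ge1$ be the least number such that $|x_{nk}|\le\kappa^{3j+1}M_{nk}$ for all $n<k\le L$. By Step 1, $\kappa\le C$.

For $j\ge1$, expand $(x^3)_{nk}$ into three-step paths through the blocks.

- There are $j(j+1)/2$ increasing paths, each bounded by $\kappa^{3j}M_{nk}/2c$.
- There are $O(\ell+b)$ paths whose backward steps have total length $b\ge1$. Each is bounded by $\kappa^{3j}(C\varepsilon)^bM_{nk}/2c$.

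Since $\lambda/2c=8$ and $\delta^2-1=4j(j+1)[1+O(UN)]$, Eq. (A4) yields

$$
|x_{nk}|\le\kappa^{3j}[1+O(UN)]M_{nk}.
$$

Step 2 gives the same bound for $j=0$. If $\kappa>1$, apply this bound to a pair that saturates the definition of $\kappa$. It follows that $\kappa\le1+O(UN)$, which proves (A1).

**Step 4: asymptotics.** Let $k\le N$. The same expansion shows that $x_{nk}/M_{nk}$ equals $1+O(UN)$ times the average, over increasing paths, of the product of three such ratios, plus $O(UN)$. Induction on $j$ gives

$$
|x_{nk}/M_{nk}-1|\le(1+CUN)^{3j+1}-1,
$$

which is Eq. (5).

Finally, take $k=n+1\le N$ in (A4). The paths made of unit steps contribute

$$
x_{n,n+1}\,(x_{n-1,n}^2+x_{n,n+1}^2+x_{n+1,n+2}^2)=\tfrac32(n+1)\,x_{n,n+1}[1+O(UN)].
$$

All other paths have $b\ge2$ and contribute $x_{n,n+1}O(UN^2)$. This proves Eq. (4). ∎

## Appendix B: Reduction to the $N$-phonon shell

We have $|V|\le2JH_0$ and $\|VH_0^{-1}\|\le2J$, and by (3) both $UN^2$ and $JN$ are small. The min–max principle then shows that, in our parity sector, $H$ has exactly $N+1$ eigenvalues in $I$. It also shows that the spectrum of $QHQ$ is at distance at least $1$ from $I$. Consequently $\|Y\|,\|dY/dE\|\lesssim(JN)^2$ on $I$.

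The eigenvalues of $H$ in $I$ are the fixed points of the ordered eigenvalues of $\hat H(E)$, in each exchange symmetry. Up to a factor $1+O(J^2N^2)$, $\Delta_{N,m}$ is therefore the corresponding splitting of the matrix $\hat H=\hat H(E)$ at one fixed $E\in I$. All estimates below are uniform in $E$. The $Q$ components of the eigenvectors are $O(JN)$.

Label the shell states by $n$. For $n'=n+\ell$, set

$$
\mu=\frac Jc,\qquad K=UN^2,\qquad u_{nn'}=u_{n'n}=\prod_{i=n+1}^{n'}c\sqrt{i(N+1-i)}\le\varepsilon^\ell .
$$

Note that $\mu\varepsilon=16BJN$. By the Lemma, $V_{nn'}$ vanishes for even $\ell$, and

$$
V_{nn'}=\mu\,u_{nn'}[1+O(\ell UN)]\qquad(\ell\text{ odd}). \tag{B1}
$$

To bound $Y$, expand it in powers of $V$. The series converges because $JN$ is small. By parity, the order $p\ge2$ contributes to $Y_{nn'}$ only if $p\equiv\ell\pmod2$.

The operator $\Lambda_1\Lambda_2Q(E-H_0)^{-1}$ has norm at most $C$ in our sector and commutes with the block projectors. The term of order $p$ is therefore bounded by

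$$
(CJ)^p(X^p)_{N-n,N-n'}(X^p)_{nn'}\le u_{nn'}(C\mu)^p\beta_p(\ell)^2 .
$$

Here we used (A1), and $\beta_p$ is the $p$-fold convolution of the sequence $\beta_1(d)$ that equals $1$ for $d>0$, $\sqrt\varepsilon$ for $d=0$, and $\varepsilon^{|d|}$ for $d<0$.

For $1<r\le\varepsilon^{-1/2}$, the sequence $\beta_1(d)r^{-d}$ has supremum at most $1/r$ and sum at most $3/(r-1)$. Hence $\beta_p(\ell)\le r^{\ell-1}[3/(r-1)]^{p-1}$, and

$$
|Y_{nn'}|\lesssim\mu\,u_{nn'}\,r^{2\ell-2}\sum_{p\ge2,\ p\equiv\ell}\left[\frac{C_1\mu}{(r-1)^2}\right]^{p-1}
$$

with an absolute constant $C_1$. We choose in turn $r=\varepsilon^{-1/2}$, $(r-1)^2=2C_1(1+\mu)$ and $r=1+1/\ell$, and obtain

$$
|Y_{nn}|\lesssim(JN)^2,\qquad |Y_{n,n+1}|\lesssim\mu\,u_{n,n+1}(JN)^2, \tag{B2}
$$

$$
|Y_{nn'}|\lesssim\mu^2u_{nn'}[C(1+\mu)]^{\ell-2}\qquad(\ell\ge2), \tag{B3}
$$

$$
|Y_{nn'}|\lesssim\mu\,u_{nn'}\times\begin{cases}\mu\ell^2,&\ell\text{ even},\\(\mu\ell^2)^2,&\ell\text{ odd},\end{cases}\qquad(\ell\geq1,\ C_1\mu\ell^2\le\tfrac12). \tag{B4}
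$$

In particular, the absolute values of the off-diagonal entries of $\hat H$ have row sums $O(JN)$.

## Appendix C: Proof of Theorem 2

Here $\mu\le1$. Put $\vartheta=\zeta^2+UN^3/D$, so that $D\vartheta$ is small. Relabel the shell by $k=n-m$, so that the doublet occupies the sites $0$ and $D$.

**Step 1: reduction to two levels.** Let $W_k$ be the energy of site $k$ under $H_0$. Equation (4) and the symmetry $k\to D-k$ give

$$
W_0-W_k=Ua_k[1+O(K/D)],\qquad a_k=k(D-k).
$$

For $k\ne0,D$ we have $|a_k|\ge D/2$, while the off-diagonal part of $\hat H$ is $O(JN)=O(\zeta UD)$. We may thus eliminate all sites other than $0$ and $D$. The two doublet eigenvalues satisfy

$$
E_\pm=\hat H_{00}+\Sigma(E_\pm)\pm T(E_\pm),
$$

with $|\Sigma|\lesssim\zeta^2UD$ and $|\Sigma'|\lesssim\zeta^2$. Hence

$$
E_+-E_-=[T(E_+)+T(E_-)]\,[1+O(\zeta^2)].
$$

The eigenvectors are within $O(\zeta)$ of the even and odd combinations of the two sites. Together with Appendix B, this proves Eq. (12).

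The amplitude $T$ is an absolutely convergent sum over paths from $0$ to $D$ that avoid these two sites in between. Each hop carries an off-diagonal entry of $\hat H$. Each intermediate site carries $1/d_k$, where $d_k=E_\pm-\hat H_{kk}$ and $|d_k|\ge UD/4$.

For $D\ge2$, the direct entry $\hat H_{0D}$ is $O(JN\varepsilon)$, so $|E_\pm-W_0|\lesssim(\zeta^2+\varepsilon^2)UD$. Therefore $d_k=Ua_k[1+O(\vartheta)]$ for $0<k<D$.

**Step 2: increasing paths.** For $0\le k<k'\le D$, let $G_p(k,k')$ be the sum of $\mu^p\prod_i(Ua_i)^{-1}$ over increasing paths from $k$ to $k'$ with $p$ hops of odd length. The product runs over the intermediate sites.

Such a path from $0$ to $D$ skips a unique set of disjoint neighboring pairs. Each skipped site multiplies the weight by $Ua_i/\mu=a_i/\sigma$. Since $u_{0D}=c^D(N-m)!/m!$,

$$
2u_{0D}\sum_pG_p(0,D)=\Delta^0_{N,m}R_D(\sigma). \tag{C1}
$$

Put $\tilde G=\sum_p2^{-p}G_p$, $\nu=\mu/K$ and $\ell=k'-k$. Since $Ua_i\le K$, the terms $p=\ell$, $p=1,3$ and $p=2$ give, respectively,

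$$
\tilde G\ge2^{-\ell}\mu\nu^{\ell-1},\qquad
\tilde G\gtrsim\mu[1+\nu^2(\ell^2-1)]\ \ (\ell\text{ odd}),\qquad
\tilde G\gtrsim\mu\nu\ell\ \ (\ell\text{ even}). \tag{C2}
$$

**Step 3: all paths.** Cut a general path whenever it reaches a new maximum in $(0,D)$, until it first reaches a site $\ge D$. The remainder is its last segment. Let $S(k,k')$ be the sum of the weights of all segments from $k$ to $k'$, without the denominators at their ends. We claim that

$$
S(k,k')=u_{kk'}\left[G_1(k,k')+O(\ell\vartheta)\,\tilde G(k,k')\right]. \tag{C3}
$$

Fix a large absolute constant $C_2$. If $\nu<C_2$, then $\mu N^2\le C_2UN^4$ is small, so (B4) applies to every hop.

*Segments with one hop.* The contributions of $V$, and of $Y$ for $\ell=1$, satisfy (C3) by (B1) and (B2). For $\ell\ge2$, Eq. (C2) gives $|Y_{kk'}|\lesssim\ell K\,u_{kk'}\tilde G$. Here we use (B3) if $\nu\ge C_2$, and (B4) otherwise. This suffices because $K\le\vartheta$.

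*Segments with several hops.* Such a segment has total backward length $b\ge1$. Its first hop beyond $k$ covers all of $[k,k']$. The remaining $q$ hops therefore have total length at most $2b$, so $1\le q\le2b$. There are at most $C^b$ such segments, and in each the product of the factors $u$ is at most $u_{kk'}\varepsilon^{2b}$. Their sum is bounded by

$$
u_{kk'}\,\Gamma\sum_{b\ge1}\sum_{q=1}^{2b}C^b\varepsilon^{2b}\left(\frac{\mu}{UD}\right)^q\lesssim u_{kk'}\,\Gamma\,\zeta(\zeta+\varepsilon).
$$

The factor $\Gamma$ accounts for the hop that covers $[k,k']$.

- If $\nu\ge C_2$, Eqs. (B1)–(B3) allow $\Gamma=\mu C^\ell$, and $\Gamma\lesssim\tilde G$ by (C2).
- If $\nu<C_2$, Eq. (B4) allows $\Gamma=\mu\lesssim\tilde G/\nu$. In this case we use $\zeta/\nu=UN^3/12D$.

In both cases the sum is $O(\vartheta)u_{kk'}\tilde G$, which proves (C3).

Now insert (C3) into the sum over cutting points. Replacing each $d_k$ at a cut by $Ua_k$ costs a factor $1+O(D\vartheta)$. Every error term is then an increasing path with a nonempty family of marked, nonoverlapping runs of consecutive hops. A run with $p$ hops and length $\ell$ carries a factor $O(2^{-p}\ell\vartheta)$.

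In a given path, the lengths of all runs with $p$ hops add up to at most $pD$. The relative error is thus at most

$$
\exp\Big(C\vartheta D\sum_pp\,2^{-p}\Big)-1=O(D\vartheta).
$$

With (C1), this proves Eq. (11). ∎

The same proof with unit hops only gives Eq. (11) for $H_{\rm BH}$, with $R_D$ replaced by $1$.

## Appendix D: Proof of Theorem 1

If $J^2\le U^3N^3$, then $D\zeta^2\le UN^4$ for $m=0$, and Theorem 1 follows from Appendix C. We therefore assume $J^2>U^3N^3$. Then

$$
R_N-1\le e^{N^5/\sigma^2}-1=O(K),
$$

so it remains to compare the splittings of $\hat H$ and $H_{\rm BH}$.

After constants are subtracted, $H_{\rm BH}$ has diagonal entries $-Ua_n$, with $a_n=n(N-n)$, and hopping $t_n=J\sqrt{(n+1)(N-n)}=\mu u_{n,n+1}$. Write $\hat H=H_{\rm BH}+\delta H$. Let $\varphi>0$ be the top eigenvector of $H_{\rm BH}$. It is symmetric, and its eigenvalue $\eta$ lies in $[0,JN]$.

**Step 1: size of the perturbation.** For neighboring sites, the eigenvalue equation gives

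$$
u_{nn'}\frac{\varphi_{n'}}{\varphi_n}\le\frac{\eta+Ua_n}{\mu}\le z\equiv\frac{2K}{\mu}. \tag{D1}
$$

Our assumption implies $z^2\lesssim UN$, so $z(1+\mu)$ is small. By Eqs. (4), (B1) and (B2), $|\delta H_{nn}|\lesssim K^2$ and $|\delta H_{n,n+1}|\lesssim UNt_n$. Using (B1), (B3) and (D1) for the longer hops, we find

$$
\max_n\sum_{n'}|\delta H_{nn'}|\frac{\varphi_{n'}}{\varphi_n}\lesssim K^2+\mu z^3+\mu^2z^2\lesssim K^2. \tag{D2}
$$

**Step 2: $\varphi$ is unimodal on the half chain $n\le N/2$.** Let $\Phi_n=t_n(\varphi_{n+1}-\varphi_n)$. Then $\Phi_n-\Phi_{n-1}=(\eta-v_n)\varphi_n$, where

$$
v_n=t_n+t_{n-1}-Ua_n=J\left[2a_n+N+2\sqrt{a_n^2+(N+1)a_n}\right]^{1/2}-Ua_n .
$$

This is a concave function of $a_n$, so the set where $v_n>\eta$ is an interval of the half chain. Thus $\Phi_n$ first rises, then falls, then rises, where some of these stages may be absent. Since $\Phi_{-1}=0$ and $\Phi_{N-1-n}=-\Phi_n$, it changes sign at most once on the half chain, from positive to negative.

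**Step 3: stability of $\varphi$.** Let $\mathcal L=\varphi^{-1}(H_{\rm BH}-\eta)\varphi$ and $\gamma_n=t_n\varphi_n\varphi_{n+1}$. Let $\psi$ be symmetric, with $\sum_i\varphi_i^2\psi_i=0$ and $\|\psi\|_\infty\le1$. The solution of $\mathcal Lf=\psi$ satisfies

$$
\gamma_{n-1}(f_n-f_{n-1})=\sum_{i<n}\varphi_i^2\psi_i=-\frac12\sum_{i=n}^{N-n}\varphi_i^2\psi_i\qquad(1\le n\le N/2). \tag{D3}
$$

At these sites $t_{n-1}$ and $t_n$ lie between $J\sqrt{a_n}$ and $J\sqrt{2a_n}$. Let $n_1$ be the last site of the half chain with $U\sqrt{a_n}<6J$. Then $n_1\lesssim J^2/U^2N$.

For $n>n_1$, the eigenvalue equation gives

$$
\varphi_n\le\frac{t_{n-1}+t_n}{Ua_n}\max\varphi_{n\pm1}\le\tfrac12\max\varphi_{n\pm1}.
$$

By Step 2, $\varphi$ decreases geometrically on this part of the half chain. The second form of (D3) then gives $|f_n-f_{n-1}|\lesssim1/Ua_n$.

For $n\le n_1$, use the form of (D3) whose sum lies on the side away from the maximum of $\varphi$. It gives $|f_n-f_{n-1}|\lesssim n_1/(J\sqrt{nN})$. Summing over both ranges,

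$$
\max f-\min f\lesssim\frac1U+\frac{J^2}{U^3N^2}\lesssim\frac1U .
$$

Hence $\mathcal L^{-1}$ has sup norm $O(1/U)$ on symmetric functions of mean zero, where the mean $\langle\cdot\rangle$ is taken with weights $\varphi_i^2$.

Put $\mathcal B=\varphi^{-1}\delta H\varphi$ and consider the map

$$
f\mapsto-\mathcal L^{-1}\big[(\mathcal B-\langle\mathcal B(1+f)\rangle)(1+f)\big].
$$

By (D2), it is a contraction on the symmetric functions with $\langle f\rangle=0$ and $\|f\|_\infty\le\frac12$. Its fixed point gives a symmetric eigenvector of $\hat H$, with some eigenvalue $\tilde\eta$, such that

$$
\tilde\varphi_n=\varphi_n[1+O(K^2/U)]=\varphi_n[1+O(UN^4)].
$$

**Step 4: comparison of the gaps.** We use the path comparison method for Dirichlet forms [15]. For any real $f$,

$$
\langle\tilde\varphi f,(\tilde\eta-\hat H)\tilde\varphi f\rangle=\sum_{n<n'}\hat H_{nn'}\tilde\varphi_n\tilde\varphi_{n'}(f_n-f_{n'})^2. \tag{D4}
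$$

The unit hops give $[1+O(UN^4)]\,\mathcal D(f)$, where $\mathcal D(f)=\sum_i\gamma_i(f_{i+1}-f_i)^2$ is the corresponding form of $H_{\rm BH}$.

For a hop of length $\ell\ge2$ and any $n\le i<n'$, Eq. (D1) gives $u_{nn'}\varphi_n\varphi_{n'}\le z^{\ell-1}\gamma_i/\mu$. Also $(f_n-f_{n'})^2\le\ell\sum_{i=n}^{n'-1}(f_{i+1}-f_i)^2$, and each edge lies under at most $\ell$ hops of length $\ell$. By (B1) and (B3), the longer hops therefore contribute, in absolute value, at most

$$
C(z^2+\mu z)\,\mathcal D(f)\lesssim K\,\mathcal D(f).
$$

Thus (D4) equals $[1+O(UN^4)]\,\mathcal D(f)$. It is nonnegative, so $\tilde\eta$ is the top eigenvalue of $\hat H$. Dividing by $\sum_n\tilde\varphi_n^2f_n^2$ and minimizing over antisymmetric $f$ gives the splitting $\Delta_N^{\rm BH}[1+O(UN^4)]$. With Appendix B, this proves Eq. (9). ∎

## Appendix E: Large phonon numbers

Constants in this Appendix may depend on $\tau=\sigma/N^2$. By Eq. (8), $R_N=P_{N-1}$, where

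$$
P_k=P_{k-1}+q_kP_{k-2},\qquad q_k=a_{k-1}a_k/\sigma^2,\qquad P_0=P_1=1 .
$$

Let $r_k=P_k/P_{k-1}$, $\rho_k=\frac12(1+\sqrt{1+4q_k})$ and $\xi_k=r_k-\rho_k$. Then $\xi_1=0$ and

$$
\xi_k=-(\rho_k-1)\,\frac{r_{k-1}-\rho_k}{r_{k-1}} .
$$

The numbers $\theta_k=1-1/\rho_k$ are bounded away from $1$, and $\rho_k-\rho_{k-1}=O(1/N)$. Induction gives $\xi_k=O(1/N)$, and therefore

$$
\xi_k+\theta_k\xi_{k-1}=\theta_k(\rho_k-\rho_{k-1})+O(N^{-2}).
$$

Divide by $\rho_k(1+\theta_k)$ and sum over $k$. Up to $O(1/N)$, the left side is $\sum_k\xi_k/\rho_k$. The right side is a Riemann sum for the integral of a function of $\rho$ along a path that starts and ends at $\rho=1$, so it is $O(1/N)$.

Hence $\ln R_N=\sum_k\ln\rho_k+O(1/N)$. Since $q_k=y^2(1-y)^2/\tau^2+O(N^{-2})$ at $y=(k-\frac12)/N$, the midpoint rule gives $\ln R_N=N\chi(\tau)+O(1/N)$. This proves Eq. (13). ∎
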